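# A short proof of global existence for cubic wave–Klein–Gordon systems in two dimensions under a weak null condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Cheng proved small data global existence for cubic semilinear wave–Klein–Gordon systems in two space dimensions, assuming that the self-interaction of the wave components satisfies the Katayama–Matsumura–Sunagawa condition. We give a short proof of the full theorem. Apart from local existence theory, it uses only the energy identity, Sobolev embedding, and one differential identity. It needs no dispersive estimate, normal form, null form estimate, or induction on the number of derivatives. One more paragraph extends the theorem to all systems whose reduced ODE has uniformly bounded solutions.

## 1. Introduction

### The theorem

Let $u=(v,w)$ take values in $\mathbb R^{N_0}\times\mathbb R^{N_1}$, where either factor may be absent. Write $\partial=(\partial_0,\partial_1,\partial_2)$, $\partial_0=\partial_t$, $\Box=\partial_t^2-\Delta$, and
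$$U=(v,\partial u).$$
We consider the Cauchy problem
$$
(\Box+m_j^2)u_j=F_j(U)\quad(1\le j\le N_0+N_1),\qquad (u,\partial_tu)|_{t=0}=(\varepsilon f,\varepsilon g), \tag{1}
$$
with $x\in\mathbb R^2$. Here $m_j>0$ for the components of $v$, and $m_j=0$ for those of $w$. The function $F$ is smooth and $F(U)=O(|U|^3)$ near $0$.

Let $F_W$ consist of the components of $F$ in the equations for $w$, and let $F_W^{\rm c}$ be its cubic Taylor polynomial. For $\omega\in\mathbb S^1$ and $Y\in\mathbb R^{N_1}$, put $\omega_0=-1$ and let $\iota_\omega Y$ be the value of $U$ given by
$$v=0,\qquad \partial v=0,\qquad \partial_\alpha w=\omega_\alpha Y\quad(\alpha=0,1,2).$$
The *reduced nonlinearity*, denoted $F_W^{\rm red}(\omega,Y)$ in [1], is
$$G_\omega(Y)=F_W^{\rm c}(\iota_\omega Y).$$
The structural hypothesis is the following.

**(W)** There is a continuous family $\mathcal J(\omega)$ of real symmetric positive definite matrices such that $Y^{\mathsf T}\mathcal J(\omega)G_\omega(Y)\ge0$ for all $\omega\in\mathbb S^1$ and $Y\in\mathbb R^{N_1}$.

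**Theorem 1** (Cheng [1, Theorem 2.1]). *Assume (W), and let $f,g\in C_0^\infty(\mathbb R^2;\mathbb R^{N_0+N_1})$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, problem (1) has a smooth solution on $[0,\infty)\times\mathbb R^2$.*

The proof also gives $|U|\le C\varepsilon(1+t)^{-1/2}$.

### Previous results

For pure wave equations, global existence under the cubic null condition $G_\omega\equiv0$ is due to Godin [4] and Hoshiga [6]. Under (W) it is due to Katayama, Matsumura and Sunagawa [7]. For coupled systems, Aiguchi treated the case $G_\omega\equiv0$ (see the account in [1]), and Cheng proved Theorem 1.

The only earlier proof of Theorem 1 that I know is Cheng's [1]; see also the thesis [2]. It combines:

- energy estimates with at least 19 commuted vector fields, proved by induction on the order;
- Georgiev's decay estimate for the Klein–Gordon equation;
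- the weighted $L^\infty$–$L^\infty$ estimates of Hoshiga–Kubo and Kubo for the wave equation;
- the Kosecki–Tsutsumi normal form transformation, with a null form estimate;
- a profile system near the light cone and its linearization, with a second induction on the order and a separate interior estimate.

### What is new

The proof below uses five commutations and a single bootstrap inequality. It removes both linear decay theories, the normal form, the null form estimate, both inductions, and the splitting into interior and wave zones. Two observations make this possible.

1. The energy estimate needs only $|U|\lesssim t^{-1/2}$. Sobolev embedding on hyperboloids gives the better rate $t^{-3/4}$ for everything except the part of $U$ determined by $\partial_tw$. So sharp Klein–Gordon decay is unnecessary, and only $\partial_tw$ needs further work.
2. We attach a factor $s^{-\delta}$, where $s=\sqrt{t^2-|x|^2}$, to each commuted derivative. The Leibniz rule respects these weights, so all orders are estimated at once. The differentiated transport equations then close by direct integration.

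The proof also shows that a quadratic Lyapunov function is not needed. Consider this condition.

**(B)** There is $C_0$ such that, for all $\omega\in\mathbb S^1$ and $\tau\ge0$, every solution of $\dot X=-G_\omega(X)$ on $[0,\tau]$ satisfies $|X(\tau)|\le C_0|X(0)|$.

**Theorem 2.** *Theorem 1 holds with (W) replaced by the strictly weaker condition (B).*

I have not found Theorem 2 in the literature. The closest result I know is Keir's [8], for wave systems in three dimensions. It assumes that the reduced ODE has bounded solutions and is also stable under decaying perturbations.

Cheng's argument yields further information that is not part of Theorem 1, such as $|v|\lesssim\varepsilon t^{-1}$ and scattering for $v$. We do not reprove that here.

### Sources of the tools

The hyperboloidal energy and Sobolev inequalities go back to Klainerman [9] and Hörmander [5]. LeFloch and Ma [10] developed them for coupled systems. Lemma 5 is a reparametrized form of Ma's integration along hyperbolas [12, §4]; see also [3, §10]. Recovering sharp decay from a slowly growing energy by a transport equation is a standard scheme [7, 8, 11], and we use $\mathcal J$ as in [7]. All the lemmas are proved below.

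We take for granted the standard local theory (see [13, Chapter 16]; $U$ solves a semilinear symmetric hyperbolic system):

- **(L1)** Problem (1) has a unique maximal smooth solution. Its support propagates with speed at most $1$, and it continues as long as $\|U(t)\|_{H^2(\mathbb R^2)}$ stays bounded.
- **(L2)** For fixed $T$ and $k$, and small $\varepsilon$, the solution exists on $[0,T]$ and $\|u\|_{C^k([0,T]\times\mathbb R^2)}\le C\varepsilon$.

## 2. Three linear lemmas

In the region $t>r=|x|$ put
$$s=\sqrt{t^2-r^2},\qquad L_a=x_a\partial_t+t\partial_a\quad(a=1,2).$$
Then $t-r\le s\le t$ and $L_as=0$. Let $\Sigma_s$ be the hyperboloid $t=\sqrt{s^2+r^2}$, parametrized by $x$, and write $\|\phi\|_s^2=\int_{\Sigma_s}|\phi|^2\,dx$.

We write $Z^I$ for a word of length $|I|$ in the fields $\partial_0,\partial_1,\partial_2,L_1,L_2$, and $L^J$ for a word in $L_1,L_2$. These fields commute with $\Box+m^2$. Each commutator $[L_a,\partial_\alpha]$ is a constant linear combination of the $\partial_\beta$.

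In this section $\phi$ is smooth and vanishes for $r>t-1$. On its support $t\le(t-r)(t+r)=s^2$, so its restriction to each $\Sigma_s$ has compact support. For $m\ge0$ define
$$
E_m(\phi,s)^2=\int_{\Sigma_s}\Big(\frac{s^2}{t^2}(\partial_t\phi)^2+\frac1{t^2}|L\phi|^2+m^2\phi^2\Big)dx .
$$
Since $\partial_a=t^{-1}(L_a-x_a\partial_t)$, we have
$$
s\,\|t^{-1}\partial\phi\|_s\le CE_m(\phi,s). \tag{2}
$$

**Lemma 3 (energy).** $\ \dfrac{d}{ds}E_m(\phi,s)^2\le2E_m(\phi,s)\,\|(\Box+m^2)\phi\|_s$.

*Proof.* With $e=|\partial\phi|^2+m^2\phi^2$ we have
$$\partial_te-2\operatorname{div}(\partial_t\phi\,\nabla\phi)=2\,\partial_t\phi\,(\Box+m^2)\phi .$$
The flux density through $\Sigma_s$ is $e+2\,\partial_t\phi\,(x/t)\cdot\nabla\phi$, which equals the integrand of $E_m^2$. Since $dt\,dx=(s/t)\,ds\,dx$, the divergence theorem gives
$$\frac d{ds}E_m^2=2\int_{\Sigma_s}\frac st\,\partial_t\phi\,(\Box+m^2)\phi\,dx .$$
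Now apply Cauchy–Schwarz. ∎

**Lemma 4 (Sobolev).** *On $\Sigma_s$,*
$$mt|\phi|+|L\phi|+s|\partial\phi|\le C\sum_{|J|\le2}E_m(L^J\phi,s).$$

*Proof.* Fix $(t_*,x_*)\in\Sigma_s$, and parametrize part of $\Sigma_s$ by $x=x_*+t_*y$ with $|y|\le\frac12$. The function $t/t_*$ is $1$-Lipschitz in $y$, so it lies in $[\frac12,\frac32]$. Also $\partial_{y_a}=(t_*/t)L_a$ and $dy=t_*^{-2}dx$. The embedding $H^2\subset L^\infty$ on this disc therefore gives
$$t_*^{1-k}|\psi(t_*,x_*)|\le C\sum_{|J|\le2}\|t^{-k}L^J\psi\|_s\qquad(k=0,1).$$
Take $(k,\psi)=(0,m\phi)$, $(1,L_a\phi)$ and $(1,s\,\partial_\alpha\phi)$. In the last case use $L_as=0$, commute $L^J$ past $\partial_\alpha$, and apply (2). ∎

The curves
$$\gamma_\xi:\qquad x=s^2\xi,\quad t=\sqrt{s^2+s^4|\xi|^2}\qquad(\xi\in\mathbb R^2,\ s>0)$$
fill the region $t>r$, and each meets every $\Sigma_s$ exactly once. Put $\omega=x/r$, with $\omega=(1,0)$ when $x=0$. Then $\omega$ is constant on each curve. The derivative $s\,\frac d{ds}$ along these curves is the vector field
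$$D=\frac{t^2+r^2}{t}\,\partial_t+2\,x\cdot\nabla .$$

**Lemma 5 (transport).**
$$
D\big(t^{1/2}\partial_t\phi\big)=t^{3/2}\Box\phi+t^{-1/2}\Big[\sum_a\Big(L_a^2\phi-\frac{x_a}{t}L_a\phi\Big)-\frac{3s^2}{2t}\,\partial_t\phi\Big].
$$

*Proof.* Direct expansion gives
$$
\sum_aL_a^2=r^2\partial_t^2+2t\,x\cdot\nabla\partial_t+t^2\Delta+2t\partial_t+x\cdot\nabla,
\qquad
\sum_a\frac{x_a}tL_a=\frac{r^2}t\partial_t+x\cdot\nabla .
$$
Hence
$$t^2\Box\phi+\sum_a\Big(L_a^2\phi-\frac{x_a}tL_a\phi\Big)=\Big(tD+2t-\frac{r^2}t\Big)\partial_t\phi .$$
On the other hand,
$$t^{1/2}D\big(t^{1/2}\partial_t\phi\big)=\Big(tD+\frac{t^2+r^2}{2t}\Big)\partial_t\phi .$$
Subtract, using $2t-\frac{r^2}t-\frac{t^2+r^2}{2t}=\frac{3s^2}{2t}$. ∎

## 3. Proof of Theorem 1

Throughout, $\varepsilon\le1$ is small. Constants and smallness requirements are independent of the bootstrap parameter $S$ introduced below, and constants are independent of $\varepsilon$.

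### Step 0. Reduction to an a priori estimate

Multiply $F$ by a smooth compactly supported cutoff equal to $1$ near $U=0$. This does not change $G_\omega$. The modified problem has a global smooth solution. Indeed, $F(0)=0$ and all derivatives of $F$ are now bounded. With the two-dimensional Sobolev inequality $\|\psi\|_{L^4}^2\le C\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}$, applied to $\psi=\nabla U$, this gives
$$\|F(U)\|_{H^1}\le C\|U\|_{H^1},\qquad\|F(U)\|_{H^2}\le C\big(1+\|U\|_{H^1}\big)\|U\|_{H^2}.$$
The usual energy inequality and Gronwall's lemma bound first $\|U\|_{H^1}$ and then $\|U\|_{H^2}$ on bounded time intervals. So the solution is global by (L1).

Suppose the data are supported in $r\le R$. Translate time so that they are posed at $t=s_0:=R+1$. Then $u$ vanishes for $r>t-1$. It suffices to prove
$$|U|\le C\varepsilon t^{-1/2}\qquad(t\ge s_0), \tag{3}$$
because the cutoff is then inactive for small $\varepsilon$.

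The part of the support where $s\le s_0$ lies in $s_0\le t\le s_0^2$. There (L2) gives (3), and also
$$|Z^Iu|\le C\varepsilon\quad\text{on }\Sigma_{s_0}\qquad(|I|\le6). \tag{4}$$

For $s\ge s_0$ define
$$
\delta=\frac1{24},\qquad U^I=(Z^Iv,\partial Z^Iu),\qquad|U|_k=\sum_{|I|\le k}s^{-\delta|I|}\,|U^I|,
$$
and
$$M(S)=\sup_{s_0\le s\le S}\ \sup_{\Sigma_s}\ t^{1/2}|U|_2 .$$
The function $M$ is finite and continuous, since the support of $u$ meets each slab $s_0\le s\le S$ in a compact set. By (4), $M(s_0)\le C\varepsilon$. We shall prove
$$M(S)\le\varepsilon^{1/2}\quad\Longrightarrow\quad M(S)\le C\varepsilon. \tag{5}$$
For small $\varepsilon$, continuity then gives $M(S)\le C\varepsilon$ for every $S$, and (3) follows. From now on we assume $M(S)\le\varepsilon^{1/2}$ and work in $s_0\le s\le S$.

### Step 1. Energy

We claim that
$$|Z^I(F(U))|\le Cs^{\delta|I|}\,|U|_2^2\,|U|_{|I|}\le C\varepsilon\,t^{-1}s^{\delta|I|}\,|U|_{|I|}\qquad(|I|\le5). \tag{6}$$
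Since $F$ vanishes to third order, the chain rule bounds the left side by a finite sum of products
$$C\,|Z^{I_1}U|\cdots|Z^{I_p}U|,\qquad p\ge3,\quad|I_1|+\dots+|I_p|=|I|,$$
where empty words are allowed. Commuting derivatives and using $s\ge1$ gives $|Z^JU|\le Cs^{\delta|J|}|U|_{|J|}$. All the words $I_i$ except a longest one have length at most $2$. As $|U|_2^2\le\varepsilon/t\le1$, this proves (6).

Now put
$$\mathcal E(s)=\sum_j\sum_{|I|\le5}s^{-2\delta|I|}E_{m_j}(Z^Iu_j,s)^2 .$$
By (2), $s\le t$, and the positivity of the masses of $v$, we have $\big\|t^{-1}|U|_5\big\|_s\le Cs^{-1}\mathcal E^{1/2}$. The weights $s^{-2\delta|I|}$ are nonincreasing, so Lemma 3 and (6) give
$$\mathcal E'\le C\varepsilon\,\mathcal E^{1/2}\,\big\|t^{-1}|U|_5\big\|_s\le\frac{C\varepsilon}{s}\,\mathcal E .$$
By (4), $\mathcal E\le C\varepsilon^2s^{C\varepsilon}\le C\varepsilon^2s^{2\delta}$ for small $\varepsilon$. Thus $E_{m_j}(Z^Iu_j,s)\le C\varepsilon s^{6\delta}=C\varepsilon s^{1/4}$ for $|I|\le5$. Lemma 4 yields
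$$t|Z^Iv|+|LZ^Iw|+s|\partial Z^Iw|\le C\varepsilon s^{1/4}\qquad(|I|\le3). \tag{7}$$

### Step 2. Reduction to $\partial_tw$

For $|I|\le2$ put
$$Y^I=-t^{1/2}\,\partial_tZ^Iw .$$
We have
$$\partial_a+\omega_a\partial_t=t^{-1}\big(L_a+(t-r)\omega_a\partial_t\big),\qquad 0\le t-r\le s.$$
So (7) shows that $Z^Iv$, $\partial Z^Iv$ and $(\partial_a+\omega_a\partial_t)Z^Iw$ are all $O(\varepsilon s^{1/4}t^{-1})$. For the second of these, note that $\partial_\alpha Z^I$ is a word of length at most $3$. Since $s\le t$, it follows that
$$\big|t^{1/2}U^I-\iota_\omega Y^I\big|\le C\varepsilon s^{-1/4}\qquad(|I|\le2). \tag{8}$$
To prove (5), it therefore remains to show that
$$|Y^I|\le C\varepsilon s^{\delta|I|}\qquad(|I|\le2). \tag{9}$$

### Step 3. Transport

Apply Lemma 5 to $\phi=Z^Iw$ with $|I|\le2$. By (7), the square bracket is $O(\varepsilon s^{1/4})$. Hence along each curve $\gamma_\xi$, uniformly in $\xi$,
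$$s\frac{d}{ds}Y^I=-t^{3/2}Z^I(F_W(U))+O(\varepsilon s^{-1/4}). \tag{10}$$
By (4), $|Y^I|\le C\varepsilon$ at $s=s_0$.

*The case $|I|=1,2$.* By (6) and the bootstrap assumption, the right side of (10) is $O(\varepsilon s^{\delta|I|})$. Since $\delta|I|>0$, integration against $ds/s$ gives (9).

*The case $|I|=0$.* Write $Y$ for $Y^I$. Taylor's formula and homogeneity give
$$t^{3/2}F_W(U)=F_W^{\rm c}(t^{1/2}U)+O(t^{3/2}|U|^4)=G_\omega(Y)+O(\varepsilon s^{-1/4}).$$
The second equality uses (8), the bounds $|Y|\le t^{1/2}|U|\le\varepsilon^{1/2}$, and the fact that $F_W^{\rm c}$ is Lipschitz on bounded sets. So (10) becomes
$$s\frac{dY}{ds}=-G_\omega(Y)+h,\qquad|h|\le C\varepsilon s^{-1/4},\qquad|Y(s_0)|\le C\varepsilon, \tag{11}$$
with $\omega$ constant along the curve.

Let $q=\big(\varepsilon^2+Y^{\mathsf T}\mathcal J(\omega)Y\big)^{1/2}$. By compactness of $\mathbb S^1$, $q$ is comparable to $\varepsilon+|Y|$, uniformly in $\omega$. Condition (W) gives
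$$s\frac{dq}{ds}=\frac{Y^{\mathsf T}\mathcal J(\omega)\big(-G_\omega(Y)+h\big)}{q}\le C|h|\le C\varepsilon s^{-1/4}.$$
Since $s^{-5/4}$ is integrable at infinity, $q\le C\varepsilon$. This proves (9), hence (5), and hence Theorem 1. ∎

## 4. Proof of Theorem 2

Condition (W) was used only to deduce $|Y|\le C\varepsilon$ from (11). We now make the same deduction from (B), by comparing $Y$ with an exact solution of the reduced ODE solved backwards. This is a familiar device in the construction of asymptotic profiles.

In the variable $\sigma=\log s$, with $\sigma_0=\log s_0\ge0$, we have on $[\sigma_0,\log S]$
$$\dot Y=-G_\omega(Y)+h,\qquad|h|\le C\varepsilon e^{-\sigma/4},\qquad|Y|\le\varepsilon^{1/2},\qquad|Y(\sigma_0)|\le C\varepsilon .$$
Fix $\sigma_1$ in this interval, and solve $\dot X=-G_\omega(X)$ backwards from $X(\sigma_1)=Y(\sigma_1)$. On the ball of radius $2\varepsilon^{1/2}$, the cubic map $G_\omega$ has Lipschitz constant at most $C\varepsilon\le\frac18$. As long as $X$ stays in this ball, Gronwall's lemma gives
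$$|X(\sigma)-Y(\sigma)|\le\int_\sigma^{\sigma_1}e^{(\tau-\sigma)/8}\,|h(\tau)|\,d\tau\le C\varepsilon .$$
For small $\varepsilon$ this keeps $X$ strictly inside the ball. So $X$ extends back to $\sigma_0$, and $|X(\sigma_0)|\le C\varepsilon$. By (B),
$$|Y(\sigma_1)|=|X(\sigma_1)|\le C_0|X(\sigma_0)|\le C\varepsilon ,$$
as required.

It remains to compare the two conditions. Under (W), the quantity $X^{\mathsf T}\mathcal J(\omega)X$ is nonincreasing along solutions of $\dot X=-G_\omega(X)$. Thus (W) implies (B).

To see that the converse fails, take two wave components $w=(w_1,w_2)$ and
$$F_W=\big(-(\partial_tw_2)^3,\ (\partial_tw_1)^3\big),\qquad\text{so that}\qquad G_\omega(Y)=(Y_2^3,\,-Y_1^3).$$
The reduced ODE conserves $X_1^4+X_2^4$, so (B) holds. If (W) held with $\mathcal J(\omega)=\begin{pmatrix}a&b\\b&c\end{pmatrix}$, we would have
$$(aY_1+bY_2)Y_2^3-(bY_1+cY_2)Y_1^3\ge0\qquad\text{for all }Y.$$
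Taking $Y=(1,0)$ and $Y=(0,1)$ forces $b=0$. The left side is then $Y_1Y_2(aY_2^2-cY_1^2)$ with $a,c>0$, which changes sign. So (W) fails. ∎
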